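\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand{\dens}{\mathrm{d}}
\newcommand{\udens}{\bar{\mathrm{d}}}
\newcommand{\ldens}{\underline{\mathrm{d}}}
\newcommand{\mb}{\mathbf}
\newcommand{\emb}{\lhd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Kneser- and Jin-type theorems via the $e$-transform]{Kneser- and Jin-type inverse theorems via the $e$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griesmer recently described the subsets $A$, $B$ of a discrete abelian group for which $m(A+B)<m(A)+m(B)$, where $m$ is an invariant mean, and obtained corresponding theorems for lower density along F{\o}lner nets and for upper Banach density. We give short, self-contained proofs of all three results. The main step applies Dyson's $e$-transform directly to an extreme invariant mean. We use no Bohr compactification, Fourier analysis or Choquet decomposition, and we assume no form of Kneser's theorem.
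\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser's density theorem and its extensions}

Let $\ldens$ denote lower asymptotic density in $\mathbb N$. Kneser \cite{Kneser53} showed that the inequality $\ldens(A+B)<\ldens(A)+\ldens(B)$ forces the sumset $A+B$ to agree with a union of residue classes modulo some $k$, apart from finitely many elements. He later proved a counterpart for Haar measure on locally compact abelian groups \cite[Satz 1]{Kneser56}.

Griesmer \cite{Griesmer26} found the analogous statements for an arbitrary invariant mean, and for an arbitrary F{\o}lner sequence or net, on a discrete abelian group $\Gamma$ of any cardinality. In this generality $A+B$ need only look periodic on a large, almost invariant part of $\Gamma$. His results appear below as Theorems \ref{th:Mean} and \ref{th:Folner}. The purpose of this article is to prove them more simply, with the same hypotheses and constants.

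\subsection{Upper Banach density}

Write $\dens^{*}(S)$ for the maximum of $m(S)$ over all invariant means $m$ on $\Gamma$. We also reprove the remaining main result of \cite{Griesmer26}. Earlier cases are due to Bihani and Jin \cite{BihaniJin} and Jin \cite{Jin} for subsets of $\mathbb N$, and to Griesmer \cite{Griesmer13} for countable groups.

\begin{theorem}[{\cite[Theorem 1.10]{Griesmer26}}]\label{th:UBD}
Suppose that nonempty subsets $A$, $B$ of a discrete abelian group $\Gamma$ have $\dens^{*}(A+B)<\dens^{*}(A)+\dens^{*}(B)$. Then $\dens^{*}(A+B+K)=\dens^{*}(A+B)$ for some subgroup $K$ of finite index.
\end{theorem}

\subsection{Earlier proofs}

The argument of \cite{Griesmer26} has two stages. The first treats extreme invariant means: it models $A+B$ by a sumset in the Bohr compactification of $\Gamma$, using a theorem from a companion paper, and then applies Kneser's theorem for compact groups. The second reaches a general mean $m$ through the Choquet--Bishop--de Leeuw theorem and a theory of level sets in the completion $L^{2}(m)$.

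Other arguments are known in special settings. Bienvenu and Hennecart \cite{BH} give a short one for density along an exhausting chain of finite subgroups. Ackelsberg and Richter \cite[\S9.1]{AR} reprove a corollary of Kneser's theorem in $\mathbb N$ using uniformity seminorms. Both reduce to Kneser's theorem for finite groups.

\subsection{The present proof}

We keep Griesmer's two stages and replace the content of each.

For an extreme mean we follow the plan of the classical proof of Kneser's theorem for finite sets (see \cite[Chapter 4]{Nathanson} or \cite{Ruzsa}). Dyson's transform \cite{Dyson} places each translate $A+b$ in a large periodic piece of the sumset, and a lemma of Kneser merges the pieces. The obstacle is that for infinite sets the transforms need not terminate. The new step, Lemma \ref{lem:Transform}, shows that an approximately terminal pair $(X,Y)$ already has an \emph{exactly} periodic difference set $X-Y$.

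For a general mean we write down the required part of $\Gamma$ explicitly, by deleting more and more translates of $(A+B+K)\setminus(A+B)$. Its properties follow from one linear inequality, (\ref{eq:Linear}), which refines \cite[Corollary 2.5]{Griesmer26}.

The only results used without proof are the Banach--Alaoglu and Krein--Milman theorems and, in \S\ref{sec:UBD}, basic measure theory and the existence of F{\o}lner nets in abelian groups (sequences, in the countable case). Theorem \ref{th:UBD} is deduced from the case of one extreme mean, so the auxiliary result on pairs of means, \cite[Theorem 2.9]{Griesmer26}, is neither needed nor reproved.

\subsection{Outline}

The theorems on means are stated in \S\ref{sec:Means} and those on F{\o}lner nets in \S\ref{sec:Folner}. The two stages occupy \S\ref{sec:Extreme} and \S\ref{sec:General}. Upper Banach density is treated in \S\ref{sec:UBD}.

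\section{Means}\label{sec:Means}

Throughout, $\Gamma$ is a discrete abelian group, $A$ and $B$ are nonempty subsets of $\Gamma$, and
\[C:=A+B.\]

A \emph{mean} is a positive linear functional $m$ on $\ell^{\infty}(\Gamma)$ with $m(1_{\Gamma})=1$. It is \emph{invariant} if translating a function does not change its mean. We abbreviate $m(1_{S})$ to $m(S)$, and $S\subset_{m}T$ stands for $m(S\setminus T)=0$. The invariant means form a weak$^{*}$-compact convex set, whose extreme points we call \emph{extreme means}. By the Krein--Milman theorem, for real $f\in\ell^{\infty}(\Gamma)$ the maximum of $m(f)$ over invariant means is attained at an extreme mean.

A set $P\subseteq\Gamma$ is \emph{periodic} if its stabilizer $H(P):=\{t:P+t=P\}$ has finite index. All invariant means then assign to $P$ the same value $\dens(P)$, the proportion of cosets of $H(P)$ that lie in $P$. Finite unions and set differences of periodic sets are periodic, and a periodic set of density $0$ is empty.

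\begin{theorem}[cf.~{\cite[Theorem 2.4]{Griesmer26}}]\label{th:Extreme}
Suppose $\nu(C)<\nu(A)+\nu(B)$ for an extreme mean $\nu$. Then there is a smallest periodic set containing $C$. If $K$ is its stabilizer, this set equals $C+K$, and
\begin{equation}\label{eq:Kneser}
\nu(C)=\nu(C+K)=\nu(A+K)+\nu(B+K)-\nu(K).
\end{equation}
In particular, $\nu(A)+\nu(B)-\nu(C)\leq 1/[\Gamma:K]$.
\end{theorem}

By its description, $K$ depends only on $C$. It is the only finite index subgroup $K'$ with $K'=H(C+K')$ and $\nu(C+K')=\nu(C)$: for such a $K'$, the periodic set $C+K'$ contains $C+K$ and has the same density, so the two sets coincide. Thus $K$ is the \emph{KJ-stabilizer} of $C$ in the terminology of \cite{Griesmer26}. By Krein--Milman, it is defined as soon as $m(C)<m(A)+m(B)$ for some invariant mean $m$.

\begin{definition}[{\cite[Definition 2.6]{Griesmer26}}]
Let $\beta>0$. A mean $m'$ is a \emph{$\beta$-restriction} of a mean $m$ if there are sets $U_{n}\subseteq\Gamma$ with $\lim_{n}m(U_{n})\geq\beta$ and $\lim_{n,n'\to\infty}m(U_{n}\triangle U_{n'})=0$ such that
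\[m'(f)=\lim_{n\to\infty}m(f1_{U_{n}})/m(U_{n})\qquad\text{for all }f\in\ell^{\infty}(\Gamma).\]
\end{definition}

\begin{theorem}[{\cite[Theorem 2.7]{Griesmer26}}]\label{th:Mean}
Let $m$ be an invariant mean with $\delta:=m(A)+m(B)-m(C)>0$. Let $K$ be the KJ-stabilizer of $C$, and $k$ its index. Then some invariant mean $m'$ has the following properties:
\begin{enumerate}
\item $m'$ is a $k\delta$-restriction of $m$;
\item $m'(C)=m'(C+K)$;
\item $m'(A)+m'(B)-m'(C)\geq\delta$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{th:Extreme} in \S\ref{sec:Extreme} and Theorem \ref{th:Mean} in \S\ref{sec:General}.

\section{Densities along F{\o}lner nets}\label{sec:Folner}

A net $\mb\Phi=(\Phi_{i})_{i\in I}$ of nonempty finite subsets of $\Gamma$ is a \emph{F{\o}lner net} if $|\Phi_{i}\triangle(\Phi_{i}+t)|/|\Phi_{i}|\to0$ for each $t\in\Gamma$. Every finite subset of $\Gamma$ then lies in $\Phi_{i}-\Phi_{i}$ eventually. Hence $|\Phi_{i}|\to\infty$ if $\Gamma$ is infinite, and a group with a F{\o}lner sequence is countable.

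The lower limit, upper limit and limit of $|S\cap\Phi_{i}|/|\Phi_{i}|$ are denoted by $\ldens_{\mb\Phi}(S)$, $\udens_{\mb\Phi}(S)$ and $\dens_{\mb\Phi}(S)$. The net is \emph{full} if the averages over $\Phi_{i}$ of every bounded function converge, in which case the limits define an invariant mean. By weak$^{*}$ compactness, each F{\o}lner net has a full subnet.

\begin{proposition}[{\cite[Proposition 3.5]{Griesmer26}}]\label{prop:Full}
Let $(\Phi_{i})_{i\in I}$ be a full F{\o}lner net with $\delta:=\dens_{\mb\Phi}(A)+\dens_{\mb\Phi}(B)-\dens_{\mb\Phi}(C)>0$, and let $K$ be the KJ-stabilizer of $C$. There are sets $\Psi_{i}\subseteq\Phi_{i}$ forming a full F{\o}lner net $(\Psi_{i})_{i\in I}$ such that
\begin{enumerate}
\item $\liminf_{i}|\Psi_{i}|/|\Phi_{i}|\geq[\Gamma:K]\delta$;
\item $\dens_{\mb\Psi}(C)=\dens_{\mb\Psi}(C+K)$;
\item $\dens_{\mb\Psi}(A)+\dens_{\mb\Psi}(B)-\dens_{\mb\Psi}(C)\geq\delta$.
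\end{enumerate}
\end{proposition}

The proposition is proved in \S\ref{sec:General}. The next theorem follows from it just as in \cite{Griesmer26}.

\begin{theorem}[{\cite[Theorem 3.6]{Griesmer26}}]\label{th:Folner}
Let $\mb\Phi$ be a F{\o}lner net with $\delta:=\ldens_{\mb\Phi}(A)+\ldens_{\mb\Phi}(B)-\ldens_{\mb\Phi}(C)>0$, and let $K$ be the KJ-stabilizer of $C$. After $\mb\Phi$ is replaced by a suitable subnet, there are sets $\Psi_{i}\subseteq\Phi_{i}$ which form a F{\o}lner net and satisfy \textup{(i)--(iii)} of Proposition \ref{prop:Full}. If $\mb\Phi$ is a sequence, the subnet can be taken to be a subsequence.
\end{theorem}

\begin{proof}
Take a subnet along which the density of $C$ tends to $\ldens_{\mb\Phi}(C)$, and then a full subnet $(\Phi_{i(j)})_{j\in J}$ of that. It satisfies the hypothesis of Proposition \ref{prop:Full} with a gap of at least $\delta$, and we obtain the sets $\Psi_{j}$.

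If $\mb\Phi$ is a sequence, then $\Gamma$ is countable, so the conclusion concerns countably many convergent nets of real numbers. These are $|\Psi_{j}|/|\Phi_{i(j)}|$, the densities of $A$, $B$, $C$ and $C+K$ in $\Psi_{j}$, and $|\Psi_{j}\triangle(\Psi_{j}+t)|/|\Psi_{j}|$ for $t\in\Gamma$. Enumerate them, and choose $j_{r}$ with $i(j_{r})>i(j_{r-1})$ at which the first $r$ are within $1/r$ of their limits. The sequences $(\Phi_{i(j_{r})})_{r}$ and $(\Psi_{j_{r}})_{r}$ are as required.
\end{proof}

\section{Proof of Theorem \ref{th:Extreme}}\label{sec:Extreme}

In this section $\nu$ is an extreme mean.

\subsection{Averaging}

Extremality enters only through the following standard form of the mean ergodic theorem.

\begin{lemma}\label{lem:Ergodic}
Let $S,T\subseteq\Gamma$ and $\varphi(e):=\nu(S\cap(T-e))$. Then $m(\varphi)=\nu(S)\nu(T)$ for every invariant mean $m$.
\end{lemma}

\begin{proof}
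For $f\in\ell^{\infty}(\Gamma)$, let $\lambda(f)$ be the $m$-mean of the function $e\mapsto\nu(1_{S}\,f(\cdot+e))$. Both $\lambda$ and $\nu-\lambda$ are positive and invariant, so each is a nonnegative multiple of an invariant mean. As $\nu$ is extreme, $\lambda=\lambda(1_{\Gamma})\nu=\nu(S)\nu$. Now take $f=1_{T}$.
\end{proof}

One consequence is a pigeonhole principle.

\begin{lemma}\label{lem:Pigeonhole}
If $X\subseteq P\subseteq\Gamma$, $Y\subseteq H(P)$ and $\nu(P\setminus X)<\dens^{*}(Y)$, then $P\subset_{\nu}X+Y$.
\end{lemma}

\begin{proof}
Put $S=P\setminus X$ and $T=P\setminus(X+Y)$. For $e\in Y$ we have $T-e\subseteq S$, so the function in Lemma \ref{lem:Ergodic} satisfies $\varphi\geq\nu(T)1_{Y}$. Choose an invariant mean $m$ with $m(Y)>\nu(S)$. Then $\nu(S)\nu(T)\geq m(Y)\nu(T)$, which forces $\nu(T)=0$.
\end{proof}

\subsection{The \texorpdfstring{$e$}{e}-transform}

For a periodic set $P$, define
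\[w(P):=\dens(P)+\dens(H(P)).\]

\begin{lemma}\label{lem:Transform}
Suppose $\delta:=\nu(A)+\nu(B)-\nu(C)>0$, and let $b\in B$. Then there is a periodic set $P$ with $A+b\subseteq P\subset_{\nu}C$ and $w(P)\geq\nu(A)+\nu(B)$.
\end{lemma}

\begin{proof}
Translating $B$, we may assume $b=0$. Call a pair $(X,Y)$ of subsets of $\Gamma$ \emph{admissible} if
\[A\subseteq X,\qquad 0\in Y,\qquad X+Y\subseteq C,\qquad \nu(X)+\nu(Y)=\nu(C)+\delta.\]
For example, $(A,B)$ is admissible. Let $\beta$ be the infimum of $\nu(Y)$ over admissible pairs, and fix such a pair with $\nu(Y)<\beta+\delta^{2}$. We show that
\[P:=X-Y\]
has the required properties. Note that $A\subseteq X\subseteq P$.

For $e\in\Gamma$ put
\[X_{e}:=X\cup(Y+e),\qquad Y_{e}:=Y\cap(X-e),\qquad\varphi(e):=\nu(Y_{e}).\]
Then $X_{e}+Y_{e}\subseteq X+Y\subseteq C$, and $\nu(X_{e})+\nu(Y_{e})=\nu(C)+\delta$ by inclusion-exclusion. If $e\notin P$, then $Y_{e}$ is empty. If $e\in P$, then $Y_{e}$ is nonempty, so $C$ contains a translate of $X_{e}$ and $\nu(X_{e})\leq\nu(C)$. If $e\in X$, then $(X_{e},Y_{e})$ is admissible. Therefore
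\begin{equation}\label{eq:Gap}
\varphi=0\text{ off }P,\qquad\varphi\geq\delta\text{ on }P,\qquad\varphi\geq\beta\text{ on }X.
\end{equation}
Lemma \ref{lem:Ergodic} now gives
\[\nu(X)\nu(Y)=\nu(\varphi)\geq\beta\,\nu(X)+\delta\,\nu(P\setminus X).\]
Since $\nu(Y)-\beta<\delta^{2}$, it follows that $\nu(P\setminus X)<\delta$.

Let $y\in Y$ and $e\in\Gamma$. The sets $X$ and $X-y$ both lie in $P$, and each omits a part of $P$ of measure $\nu(P)-\nu(X)<\delta$. So $\varphi(e)$ and $\varphi(e+y)$ both lie in the interval $(p-\delta,p]$, where $p=\nu(Y\cap(P-e))$. They therefore differ by less than $\delta$, and (\ref{eq:Gap}) shows that $e\in P$ if and only if $e+y\in P$. We have proved that $Y\subseteq H(P)$.

By (\ref{eq:Gap}), $\nu(Y)\geq\delta$. Hence $H(P)$ has finite index, and
\[w(P)\geq\nu(X)+\nu(Y)=\nu(A)+\nu(B).\]
Finally, $\nu(P\setminus X)<\delta\leq\dens^{*}(Y)$, so Lemma \ref{lem:Pigeonhole} gives $P\subset_{\nu}X+Y\subseteq C$.
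\end{proof}

\subsection{Unions of periodic sets}

The pieces are merged by a counting lemma of Kneser, which we prove for completeness.

\begin{lemma}\label{lem:Union}
If $P_{1}$ and $P_{2}$ are periodic, then $w(P_{1}\cup P_{2})\geq\min\{w(P_{1}),w(P_{2})\}$.
\end{lemma}

\begin{proof}
Let $P=P_{1}\cup P_{2}$ and $H_{i}=H(P_{i})$. Passing to the quotient by $H_{1}\cap H_{2}$, we may assume that $\Gamma$ is finite and $H_{1}\cap H_{2}=\{0\}$. Let $h_{i}=|H_{i}|$, labelled so that $h_{1}\geq h_{2}$. If the lemma fails, then $P$ is not $H_{2}$-invariant, and
\begin{equation}\label{eq:Fail}
|P\setminus P_{i}|<h_{i}-1\qquad(i=1,2).
\end{equation}
Take a coset of $H_{2}$ meeting both $P$ and its complement. It is disjoint from $P_{2}$, so it meets both $P_{1}$ and the complement of $P_{1}$. View the coset of $H_{1}\oplus H_{2}$ containing it as a grid, whose $h_{2}$ rows are cosets of $H_{1}$ and whose $h_{1}$ columns are cosets of $H_{2}$. In this grid $P_{1}$ consists of $r$ rows and $P_{2}$ of $s$ columns, with $0<r<h_{2}$ and $s<h_{1}$. Thus
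\[|P\setminus P_{2}|\geq r(h_{1}-s),\qquad|P\setminus P_{1}|\geq s(h_{2}-r).\]
If $s=0$, the first bound is at least $h_{1}\geq h_{2}$. If $s>0$, the two bounds sum to at least $h_{1}+h_{2}-2$, because $uv\geq u+v-1$ for positive integers $u,v$. Either case contradicts (\ref{eq:Fail}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Extreme}]
Let $\delta=\nu(A)+\nu(B)-\nu(C)$, and let $\mathcal P$ be the family of periodic sets $Q\subset_{\nu}C$ with $w(Q)\geq\nu(A)+\nu(B)$. This family covers $C$ by Lemma \ref{lem:Transform}, and is closed under finite unions by Lemma \ref{lem:Union}. Each $Q\in\mathcal P$ has $\dens(Q)\leq\nu(C)$, so $H(Q)$ has index at most $1/\delta$. Hence $\dens$ takes finitely many values on $\mathcal P$.

Choose $P\in\mathcal P$ of greatest density. For $Q\in\mathcal P$ we have $\dens(P\cup Q)=\dens(P)$, so $Q\subseteq P$. Thus $C\subseteq P\subset_{\nu}C$. If $P'\supseteq C$ is periodic, then $P\setminus P'$ is periodic and $\nu$-null, hence empty. So $P$ is the smallest periodic set containing $C$. With $K=H(P)$ we have $C\subseteq C+K\subseteq P$, and therefore
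\begin{equation}\label{eq:Weak}
P=C+K,\qquad\nu(C)=\nu(P),\qquad\nu(A)+\nu(B)\leq\nu(P)+\nu(K).
\end{equation}

The pair $(A+K,B+K)$ has sumset $P$ and also satisfies the hypothesis of the theorem. Applying (\ref{eq:Weak}) to this pair yields
\[\nu(P)<\nu(A+K)+\nu(B+K)\leq\nu(P)+\nu(K).\]
All terms are integer multiples of $\nu(K)$, so equality holds on the right. This proves (\ref{eq:Kneser}).
\end{proof}

\section{Proof of Theorem \ref{th:Mean} and Proposition \ref{prop:Full}}\label{sec:General}

\subsection{Restricting a mean}

\begin{proof}[Proof of Theorem \ref{th:Mean}]
Let $g=1_{A}+1_{B}-1_{C}$ and $D=(C+K)\setminus C$. For finite $F\subseteq\Gamma$ put $U(F)=\Gamma\setminus(D+F)$. We claim that
\begin{equation}\label{eq:Linear}
k\lambda(g)\leq\lambda(U(F))
\end{equation}
for every positive invariant functional $\lambda$ on $\ell^{\infty}(\Gamma)$. By scaling and Krein--Milman, we need only check this when $\lambda$ is an extreme mean. If $\lambda(g)\leq0$ it is trivial. Otherwise Theorem \ref{th:Extreme} gives $k\lambda(g)\leq1$ and $\lambda(D)=0$, so that $\lambda(U(F))=1$. This proves the claim.

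Let $c=\inf_{F}m(U(F))$. By (\ref{eq:Linear}), $c\geq k\delta$. Choose finite sets $\{0\}\subseteq F_{1}\subseteq F_{2}\subseteq\cdots$ such that the decreasing sets $U_{n}:=U(F_{n})$ have $m(U_{n})\to c$. Then $m(U_{n}\triangle U_{n'})\to0$ as $n,n'\to\infty$, so
\[m'(f):=c^{-1}\lim_{n\to\infty}m(f1_{U_{n}})\]
exists and defines a $k\delta$-restriction of $m$. For $t\in\Gamma$, the set $U_{n}\cap(U_{n}+t)=U(F_{n}\cup(F_{n}+t))$ has measure at least $c$. Hence
\begin{equation}\label{eq:Invariant}
m(U_{n}\triangle(U_{n}+t))\leq2(m(U_{n})-c)\to0,
\end{equation}
and $m'$ is invariant. Every $U_{n}$ is disjoint from $D$, which gives (ii).

For (iii), apply (\ref{eq:Linear}) to the positive invariant functional $\lambda=m-cm'$. Since $m'(U_{n})=1$, we get $k\lambda(g)\leq m(U_{n})-c\to0$. Thus $cm'(g)\geq m(g)=\delta$, and (iii) follows because $0<c\leq1$.
\end{proof}

\subsection{Restricting a F{\o}lner net}

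\begin{proof}[Proof of Proposition \ref{prop:Full}]
Let $m$ be the mean defined by $\mb\Phi$, and take $c$, $U_{n}$ and $m'$ from the preceding proof. It suffices to find a full F{\o}lner net of sets $\Psi_{i}\subseteq\Phi_{i}$ which defines $m'$ and has $|\Psi_{i}|/|\Phi_{i}|\to c$. If $\Gamma$ is finite, then $m$ is normalized counting measure and is extreme. In that case $D=\varnothing$ and $c=1$, and we take $\mb\Psi=\mb\Phi$.

Otherwise $|\Phi_{i}|\to\infty$. Put $\Psi_{i}=\Phi_{i}\cap U_{n(i)}$, where $n(i)$ is the largest $n\leq|\Phi_{i}|$ such that
\[|\Phi_{i}\cap U_{n}|>(1-1/n)\,c\,|\Phi_{i}|.\]
If there is no such $n$, put $\Psi_{i}=\Phi_{i}$. Each fixed $n$ qualifies eventually, since $m(U_{n})\geq c$. Hence $n(i)\to\infty$ and $\liminf_{i}|\Psi_{i}|/|\Phi_{i}|\geq c$. For fixed $n$ we eventually have $\Psi_{i}\subseteq\Phi_{i}\cap U_{n}$, so
\begin{equation}\label{eq:Close}
\limsup_{i}\frac{|\Psi_{i}\triangle(\Phi_{i}\cap U_{n})|}{|\Phi_{i}|}\leq m(U_{n})-c.
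\end{equation}
Letting $n\to\infty$, we find that $|\Phi_{i}|^{-1}\sum_{x\in\Psi_{i}}f(x)\to cm'(f)$ for every bounded $f$. Thus $|\Psi_{i}|/|\Phi_{i}|\to c$, and the averages over $\Psi_{i}$ converge to $m'$. By (\ref{eq:Close}), (\ref{eq:Invariant}) and the F{\o}lner property of $\mb\Phi$,
\[\limsup_{i}\frac{|\Psi_{i}\triangle(\Psi_{i}+t)|}{|\Phi_{i}|}\leq4(m(U_{n})-c)\]
for all $t$ and $n$. As $c>0$, it follows that $\mb\Psi$ is a F{\o}lner net.
\end{proof}

\section{Proof of Theorem \ref{th:UBD}}\label{sec:UBD}

The values $\dens^{*}(A)$ and $\dens^{*}(B)$ may be attained by different means. We deal with this by replacing $B$ with a limit of its translates, in the manner of Furstenberg's correspondence principle. For related uses of limits of translates and finite embeddability in sumset problems, see \cite{BBF,DL}.

\subsection{Finite embeddability}

We first recall the well-known formula
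\begin{equation}\label{eq:InfMax}
\dens^{*}(S)=\inf_{F}\max_{t\in\Gamma}\frac{|S\cap(F+t)|}{|F|},
\end{equation}
where $F$ runs over the nonempty finite subsets of $\Gamma$. For any invariant mean $m$, the ratio on the right has $m$-mean $m(S)$ as a function of $t$, which gives ``$\leq$''. For ``$\geq$'', translate each member of a F{\o}lner net to a position where the maximum is attained, and take the mean defined by a full subnet. When $\Gamma$ is countable, translating a F{\o}lner sequence in this way gives a F{\o}lner sequence $\mb\Phi$ with $\ldens_{\mb\Phi}(S)\geq\dens^{*}(S)$.

Write $S\emb T$ if every finite subset of $S$ has a translate inside $T$. By (\ref{eq:InfMax}), this implies $\dens^{*}(S)\leq\dens^{*}(T)$. So Theorem \ref{th:UBD} follows from the next statement.

\begin{proposition}\label{prop:Embed}
If $\delta:=\dens^{*}(A)+\dens^{*}(B)-\dens^{*}(C)>0$, then $C+K\emb C$ for some subgroup $K$ of index at most $1/\delta$.
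\end{proposition}

Note that $\dens^{*}(A)$ and $\dens^{*}(B)$ are both at least $\delta$, since neither exceeds $\dens^{*}(C)$.

\subsection{Countable groups}

\begin{proof}[Proof of Proposition \ref{prop:Embed} for countable $\Gamma$]
Fix a F{\o}lner sequence with $\ldens_{\mb\Phi}(A)\geq\dens^{*}(A)$ and an invariant mean $\eta$ with $\eta(B)=\dens^{*}(B)$. Let $\Omega$ be the closure of $\{B-t:t\in\Gamma\}$ in the compact metrizable space $\{0,1\}^{\Gamma}$. The functional $h\mapsto\eta(t\mapsto h(B-t))$ on continuous functions is integration against a probability measure on $\Omega$. Under this measure, each $x\in\Gamma$ belongs to the random set with probability $\dens^{*}(B)$. By Fatou's lemma, some $B'=\lim_{n}(B-t_{n})\in\Omega$ has $\udens_{\mb\Phi}(B')\geq\dens^{*}(B)$.

Taking a suitable full subnet of $\mb\Phi$ and then applying Krein--Milman, we get an extreme mean $\nu$ with
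\begin{equation}\label{eq:Together}
\nu(A)+\nu(B')\geq\dens^{*}(A)+\dens^{*}(B)=\dens^{*}(C)+\delta.
\end{equation}
Since $B'\emb B$, we have $A+B'\emb C$, so $\nu(A+B')\leq\dens^{*}(C)$. Thus Theorem \ref{th:Extreme} applies to $(A,B')$. Let $L$ be the KJ-stabilizer of $A+B'$. After passing to a subsequence, all $t_{n}$ lie in one coset $t+L$. Replacing $B'$ by $B'+t$, we may assume $t_{n}\in L$. Then $B'\cap(q+L)\emb B\cap(q+L)$ for every $q$.

By (\ref{eq:Kneser}), $\nu(A+L)+\nu(B'+L)-\nu(L)<\nu(A)+\nu(B')$. So for $q\in B'$,
\begin{align*}
\nu((A+L)\setminus A)&<\nu(L)-\nu((B'+L)\setminus B')\\
&\leq\nu(B'\cap(q+L))\leq\dens^{*}((B-q)\cap L).
\end{align*}
Lemma \ref{lem:Pigeonhole}, with $X=A$, $P=A+L$ and $Y=(B-q)\cap L$, gives $A+q+L\subset_{\nu}C$. As $L$ has finitely many cosets, the set $B'':=B\cup(B'+L)$ satisfies
\[C\subseteq A+B''\subset_{\nu}C.\]
By (\ref{eq:Together}), $\nu(A)+\nu(B'')-\nu(A+B'')\geq\delta$. Theorem \ref{th:Extreme}, applied to $(A,B'')$, now provides a subgroup $K$ of index at most $1/\delta$ for which $D:=(C+K)\setminus C$ is $\nu$-null. Given a finite $F\subseteq C+K$, choose $x\in K$ outside the null set $D-F$. Then $F+x\subseteq C$.
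\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Proposition \ref{prop:Embed} in general]
Each finite $E\subseteq\Gamma$ lies in a countable subgroup $\Gamma_{E}$ such that, for $S=A,B,C$, the upper Banach density of $S\cap\Gamma_{E}$ in $\Gamma_{E}$ is $\dens^{*}(S)$. To build it, start with the subgroup generated by $E$ and by sequences of sets $F$ approaching the three infima in (\ref{eq:InfMax}). For every nonempty finite subset $F$ of the current subgroup and each of the three sets $S$, adjoin an element $t$ attaining the maximum. Repeat this step countably often and take the union. Formula (\ref{eq:InfMax}) then gives the same three values in $\Gamma_{E}$ as in $\Gamma$.

Let $C_{E}=(A\cap\Gamma_{E})+(B\cap\Gamma_{E})\subseteq C\cap\Gamma_{E}$. The countable case yields $K_{E}\leq\Gamma_{E}$ with $[\Gamma_{E}:K_{E}]\leq1/\delta$ and $C_{E}+K_{E}\emb C$. Direct the sets $E$ by inclusion, and let $K$ be a cluster point of the net $(K_{E})$ in $\{0,1\}^{\Gamma}$. This means that on any finite subset of $\Gamma$, the set $K$ agrees with $K_{E}$ for arbitrarily large $E$.

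It follows that $K$ is a subgroup, and that among any $\lfloor1/\delta\rfloor+1$ elements of $\Gamma$ two are congruent modulo $K$. So $[\Gamma:K]\leq1/\delta$. It also follows that each finite subset of $C+K$ lies in some $C_{E}+K_{E}$, and hence has a translate in $C$.
\end{proof}

\end{document}
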